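\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Cf}{\mathfrak{C}}
\newcommand{\norm}[1]{\Vert#1\Vert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{Bessel's inequality and observability in sharp time\\
for time-discrete conservative systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ervedoza and Zuazua proved that the observability of a conservative system passes
to its energy-preserving time discretizations, for filtered data, uniformly in the
time-step and in a sharp time. We give a short proof of this theorem which needs
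only Taylor's formula and Bessel's inequality. Instead of reconstructing one
continuous solution from the discrete one, we reconstruct, at a fixed time, the
continuous solutions issued from many consecutive iterates of the scheme. The
corresponding multipliers are orthonormal, and no estimate on a transmutation
kernel is required. The observability constant is explicit, and uniform
admissibility follows from the same inequality.
\end{abstract}

\section{Introduction}

\subsection{Setting}
Let $\X$ be a complex Hilbert space (real spaces are to be complexified), and let
$\A$ be a skew-adjoint operator on $\X$ with compact resolvent. Choose an
orthonormal basis $(\Phi_j)$ with $\A\Phi_j=i\mu_j\Phi_j$. The solutions of
$y'=\A y$ are $y(t)=e^{t\A}y^0$.

As in \cite{EZ}, a time-discretization scheme is encoded by a function
\begin{equation}\label{Hyp-f}
	f\in C^\infty\big((-R,R);(-\pi,\pi)\big),\qquad f'>0,
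\end{equation}
where $0<R\le\infty$. Throughout the article we fix $\delta\in(0,R)$ and write
$$
	m=\min_{|\alpha|\le\delta}f'(\alpha)>0,\qquad
	\Cf(\delta/\tau)=\operatorname{span}\{\Phi_j:\ |\mu_j|\tau\le\delta\},
$$
where $\tau>0$ is the time-step. The discrete solution with filtered datum
$y^0=\sum_j a_j\Phi_j\in\Cf(\delta/\tau)$ is
\begin{equation}\label{Scheme}
	y_\tau^k=\T_\tau^k y^0=\sum_j a_j e^{ik\theta_j}\Phi_j,\quad k\in\Z,
	\qquad\hbox{with }\ \theta_j=f(\mu_j\tau).
\end{equation}
On the finite-dimensional space $\Cf(\delta/\tau)$, the operators $\T_\tau$ and
$e^{t\A}$ are unitary and commute. In \cite{EZ}, $f$ is moreover odd with
$f'(0)=1$; our main results do not need this.

Measurements are made through a linear operator $\B$ with values in a Hilbert space
$\U$. We assume that, for some integer $p\ge0$,
\begin{equation}\label{Hyp-B}
	\norm{\B y}_\U^2\le C_p^2\big(\norm{\A^py}_\X^2+\norm{y}_\X^2\big),
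	\qquad y\in\mathcal D(\A^p).
\end{equation}
No admissibility property is assumed.

\subsection{A comparison inequality}
Everything will be deduced from the following estimate, proved in
Section~\ref{Sec-Proof}.

\begin{proposition}\label{Prop-Comp}
Assume \eqref{Hyp-f} and \eqref{Hyp-B}. Given $T_0>0$ and $d>0$, set
$$
	T=\frac{T_0}{m}+3d,\qquad L_\tau=\{l\in\Z:\ d\le l\tau\le2d\}.
$$
There is a constant $K>0$, depending only on $f,\delta,T_0,d,p,C_p$, such that for
all $\tau\in(0,1]$, $y^0\in\Cf(\delta/\tau)$ and $t\in[0,T_0]$,
\begin{equation}\label{Comp}
	\sum_{l\in L_\tau}\norm{\B e^{t\A}y_\tau^l}_\U^2
	\le 2\sum_{k\tau\in(0,T)}\norm{\B y_\tau^k}_\U^2
	+K\tau^2\,|L_\tau|\,\norm{y^0}_\X^2,
\end{equation}
where $|L_\tau|$ is the number of elements of $L_\tau$.
\end{proposition}

Informally, the reason is the following. Let $G$ be a periodic function which
inverts $f$ on the filtered range. Then $e^{t\A}\T_\tau^l$ multiplies $\Phi_j$ by
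the value at $\theta_j$ of
$$
	F_l(\theta)=e^{itG(\theta)/\tau}e^{il\theta}.
$$
Near $\theta_j$, this function oscillates like $e^{ik\theta}$ with
$k\tau=l\tau+t/f'(\mu_j\tau)$, a time lying in $[d,T-d]$. So the iterates
$y^k_\tau$ with $k\tau\in(0,T)$ should be enough to compute $e^{t\A}y_\tau^l$.
Moreover, the functions $F_l$ are orthonormal, whatever $G$ may be, so that
\eqref{Comp} is essentially Bessel's inequality.

\subsection{Application to observability}
Suppose now that the continuous system is observable in time $T_0$:
\begin{equation}\label{Obs}
	\norm{y}_\X^2\le C_0\int_0^{T_0}\norm{\B e^{t\A}y}_\U^2\,dt,
	\qquad y\in\mathcal D(\A^p).
\end{equation}
Discrete versions of \eqref{Obs} with constants independent of $\tau$ are the key to
the convergence of numerical controls, see \cite{Zua}. Integrating \eqref{Comp} in
$t$ gives the observability theorem of Ervedoza and Zuazua
\cite[Theorem~1.3]{EZ}, with an explicit constant.

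\begin{theorem}\label{Thm-Main}
Assume \eqref{Hyp-f}, \eqref{Hyp-B} and \eqref{Obs}, and let
\begin{equation}\label{Time}
	T>\frac{T_0}{m}=\frac{T_0}{\min_{|\alpha|\le\delta}f'(\alpha)}.
\end{equation}
There is $\tau_0>0$, depending only on $f,\delta,T,T_0,p,C_p,C_0$, such that for all
$\tau\in(0,\tau_0)$ and $y^0\in\Cf(\delta/\tau)$,
\begin{equation}\label{Obs-Disc}
	\norm{y^0}_\X^2\le\frac{24\,C_0T_0}{T-T_0/m}\;
	\tau\sum_{k\tau\in(0,T)}\norm{\B y_\tau^k}_\U^2 .
\end{equation}
\end{theorem}

The threshold in \eqref{Time} cannot be lowered in general
\cite[Theorem~4.9]{EZ}. We neither use nor reprove that fact.

\subsection{Related results}
Uniform observability for filtered data was obtained by Ervedoza, Zheng and Zuazua
\cite{EZZ} for admissible $\B$ and in a larger time, through the resolvent criterion
of \cite{BZ,Mil}. The sharp time and the removal of admissibility are due to
\cite{EZ}, which is the closest work and contains the only earlier proof of
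Theorem~\ref{Thm-Main} known to us. More recent contributions treat other
questions, such as high-order fully discrete wave equations \cite{LiWang} or the
transfer of Carleman estimates to parabolic schemes \cite{LuWang}.

The proof in \cite{EZ} writes $y(t)=\tau\sum_{k\in\Z}\rho_\tau(t,k\tau)y_\tau^k$,
where $\rho_\tau$ is an oscillatory integral. A non-stationary phase argument bounds
$\rho_\tau$ outside a cone (Proposition~3.4 there), and the operator with kernel
$\rho_\tau$ is shown to be bounded from $L^2(\tau\Z)$ to $L^2(\R)$
(Proposition~3.5). The series is then split into three parts, and its two tails are
summed.

We borrow from \cite{EZ} the plan of recovering the continuous flow from the iterates
by inverting $f$, and of absorbing an error of high order in $\tau$. The two kernel
estimates and the infinite series are no longer needed. Since we sum over $l$ at a
fixed $t$, the $L^2$ bound is Bessel's inequality, and it requires nothing of $G$
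outside the filtered range. The error has then to be estimated only at the points
$\theta_j$, where Taylor's formula is enough. The coefficients of our reconstruction
are never estimated.

Both tools have classical origins. Averaging along a piece of orbit is the idea of
Calder\'on's transference principle \cite{Cal,CW}. Lemma~\ref{Lem} below concerns
smooth means of de la Vall\'ee Poussin type \cite{Zyg}, and it is an elementary case
of the expansion of a pseudo-differential operator applied to an oscillating
exponential \cite{Hor}. The Fourier transform of a windowed trajectory is also the
starting point of \cite{BZ,Mil,EZZ}. What we propose is the combination of these
ideas; no result of these works enters the proofs.

\subsection{Outline}
Section~\ref{Sec-Ex} recalls two examples. Section~\ref{Sec-Proof} contains the whole
proof of Proposition~\ref{Prop-Comp} and Theorem~\ref{Thm-Main}.
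Section~\ref{Sec-Adm} deduces uniform admissibility. Sections~\ref{Sec-Further}
and~\ref{Sec-Open} collect comments and questions.

\section{Two time-discretization schemes}\label{Sec-Ex}

These examples are taken from \cite[Section~2]{EZ}. The midpoint scheme corresponds
to $f(\alpha)=2\arctan(\alpha/2)$ and $R=\infty$, and \eqref{Time} reads
$T>T_0(1+\delta^2/4)$. The fourth order Gauss method corresponds to
$f(\alpha)=2\arctan\big(6\alpha/(12-\alpha^2)\big)$ and $R=2\sqrt3$, and \eqref{Time}
reads $T>T_0\big(1+\delta^4/(144+12\delta^2)\big)$.

\section{Proof of the comparison inequality and of uniform observability}
\label{Sec-Proof}

\subsection{Windowed Fourier series}
For a $2\pi$-periodic function $F$, we write
$\widehat F(k)=\frac1{2\pi}\int_{-\pi}^{\pi}F(\theta)e^{-ik\theta}\,d\theta$.

\begin{lemma}\label{Lem}
Let $w\in C_c^\infty(\R)$ be equal to $1$ on an interval $J$ of positive length, let
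$N\ge1$ be an integer and let $\tau\in(0,1]$. Let $\varphi\in C^\infty(\R;\R)$ be such
that $F=e^{i\varphi/\tau}$ is $2\pi$-periodic and $|\varphi^{(n)}|\le M$ on $\R$ for
$2\le n\le N+1$. Then, at every point $\theta$ where $\varphi'(\theta)\in J$,
\begin{equation}\label{Consistency}
	\Big|\sum_{k}w(k\tau)\widehat F(k)e^{ik\theta}-F(\theta)\Big|\le C\tau^N,
\end{equation}
where $C$ depends only on $w$, $N$ and $M$.
\end{lemma}

\begin{proof}
Write $w(s)=\int_\R\kappa(x)e^{isx}\,dx$ with $\kappa$ in the Schwartz class.
Inserting the Fourier series of $F$ in the integral below, we get
\begin{equation}\label{Mean}
	\sum_k w(k\tau)\widehat F(k)e^{ik\theta}=\int_\R\kappa(x)F(\theta+\tau x)\,dx.
\end{equation}
At the point $s=\varphi'(\theta)\in J$ we have $w(s)=1$ and $w^{(n)}(s)=0$ for all
$n\ge1$. In other words,
\begin{equation}\label{Moments}
	\int_\R\kappa(x)e^{isx}P(x)\,dx=P(0)\qquad\hbox{for every polynomial }P.
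\end{equation}
Taylor's formula for $\varphi$ gives
$F(\theta+\tau x)=F(\theta)\,e^{isx}\,e^{i(Q(x)+r(x))}$, where
$$
	Q(x)=\sum_{n=2}^N\frac{\varphi^{(n)}(\theta)}{n!}\,\tau^{n-1}x^n,\qquad
	|Q(x)|\le M\tau(1+|x|)^N,\qquad |r(x)|\le M\tau^N|x|^{N+1}.
$$
The polynomial $P=1+iQ+\dots+(iQ)^{N-1}/(N-1)!$ satisfies $P(0)=1$ and, $Q$ and $r$
being real, $|e^{i(Q+r)}-P|\le|r|+|Q|^N$. By \eqref{Mean} and \eqref{Moments}, the
left-hand side of \eqref{Consistency} is therefore
$$
	\Big|\int_\R\kappa(x)e^{isx}\big(e^{i(Q+r)}-P\big)\,dx\Big|
	\le\tau^N\int_\R|\kappa(x)|\big(M|x|^{N+1}+M^N(1+|x|)^{N^2}\big)\,dx .
	\qedhere
$$
\end{proof}

\subsection{Proof of Proposition \ref{Prop-Comp}}
Fix $w\in C_c^\infty(0,T)$ with $0\le w\le1$ and $w=1$ on $J=[d,T-d]$. By
\eqref{Hyp-f}, the inverse of $f$ is smooth near the interval
$f([-\delta,\delta])\subset(-\pi,\pi)$. We may thus fix a smooth, real,
$2\pi$-periodic function $G$ such that $G(f(\alpha))=\alpha$ for $|\alpha|\le\delta$.
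For $t\in[0,T_0]$ and $l\in L_\tau$, set
$$
	\varphi_l(\theta)=tG(\theta)+l\tau\theta,\qquad
	F_l=e^{i\varphi_l/\tau},\qquad
	z_l=\sum_k w(k\tau)\widehat{F_l}(k)\,y_\tau^k .
$$

\emph{Step 1: $z_l$ is close to $e^{t\A}y_\tau^l$.} Whenever $|\mu_j|\tau\le\delta$,
$$
	F_l(\theta_j)=e^{i\mu_jt}e^{il\theta_j},\qquad
	\varphi_l'(\theta_j)=l\tau+\frac{t}{f'(\mu_j\tau)}
	\in\Big[d,\,2d+\frac{T_0}m\Big]=J .
$$
By \eqref{Scheme}, the coefficient of $z_l-e^{t\A}y_\tau^l$ on $\Phi_j$ is
$$
	a_j\Big(\sum_k w(k\tau)\widehat{F_l}(k)e^{ik\theta_j}-F_l(\theta_j)\Big).
$$
Lemma~\ref{Lem}, with $N=p+1$ and $M=T_0\max_{2\le n\le p+2}\norm{G^{(n)}}_\infty$,
then yields $\norm{z_l-e^{t\A}y_\tau^l}_\X\le C\tau^{p+1}\norm{y^0}_\X$. By
\eqref{Hyp-B}, the norm of $\B$ on $\Cf(\delta/\tau)$ is at most
$C_p(1+\delta^p)\tau^{-p}$. Hence, with $C_1=C\,C_p(1+\delta^p)$,
\begin{equation}\label{Step1}
	\norm{\B e^{t\A}y_\tau^l}_\U\le\norm{\B z_l}_\U+C_1\tau\norm{y^0}_\X .
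\end{equation}

\emph{Step 2: Bessel's inequality.} The definition of $\widehat{F_l}(k)$ shows that
$$
	\B z_l=\frac1{2\pi}\int_{-\pi}^\pi F_l(\theta)W(\theta)\,d\theta,
	\qquad\hbox{where}\quad
	W(\theta)=\sum_k w(k\tau)e^{-ik\theta}\,\B y_\tau^k .
$$
The functions $F_l=e^{itG/\tau}e^{il\theta}$ are orthonormal for $d\theta/2\pi$, and
$W$ does not depend on $l$. Therefore
\begin{equation}\label{Step2}
	\sum_{l\in L_\tau}\norm{\B z_l}_\U^2
	\le\frac1{2\pi}\int_{-\pi}^\pi\norm{W(\theta)}_\U^2\,d\theta
	=\sum_k w(k\tau)^2\norm{\B y_\tau^k}_\U^2
	\le\sum_{k\tau\in(0,T)}\norm{\B y_\tau^k}_\U^2 .
\end{equation}
Squaring \eqref{Step1}, summing over $l$ and using \eqref{Step2}, we obtain
\eqref{Comp} with $K=2C_1^2$. \qed

\subsection{Proof of Theorem \ref{Thm-Main}}
Take $d=(T-T_0/m)/3$. Apply \eqref{Obs} to each of the vectors $y_\tau^l$,
$l\in L_\tau$, which all have the norm of $y^0$. Summing and using \eqref{Comp}, we get
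\begin{align*}
	|L_\tau|\,\norm{y^0}_\X^2
	&\le C_0\int_0^{T_0}\sum_{l\in L_\tau}\norm{\B e^{t\A}y_\tau^l}_\U^2\,dt\\
	&\le 2C_0T_0\sum_{k\tau\in(0,T)}\norm{\B y_\tau^k}_\U^2
	+C_0T_0K\tau^2\,|L_\tau|\,\norm{y^0}_\X^2 .
\end{align*}
Let $\tau<\tau_0=\min\{1,\ d/2,\ (2C_0T_0K)^{-1/2}\}$. Then the last term is at most
half of the left-hand side, and $|L_\tau|\ge d/\tau-1\ge d/(2\tau)$. This gives
\eqref{Obs-Disc}, since $8C_0T_0/d=24C_0T_0/(T-T_0/m)$. \qed

\section{Uniform admissibility}\label{Sec-Adm}

The next result is \cite[Theorem~4.5]{EZ} and goes back to \cite{EZZ}. In \cite{EZ} it
is obtained from a second, reverse kernel with its own two estimates. Here it is
another consequence of \eqref{Comp}.

\begin{theorem}
Assume \eqref{Hyp-f} and \eqref{Hyp-B}, and suppose that
$\int_0^{T_0}\norm{\B e^{t\A}y}_\U^2\,dt\le C_a\norm{y}_\X^2$ for all
$y\in\mathcal D(\A^p)$. For every $d>0$ there is a constant $C$ such that
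$$
	\tau\sum_{k\tau\in(0,d)}\norm{\B y_\tau^k}_\U^2\le C\norm{y^0}_\X^2,
	\qquad \tau\in(0,1],\quad y^0\in\Cf(\delta/\tau).
$$
\end{theorem}

\begin{proof}
Let $T=T_0/m+3d$ and $l_0=\lceil d/\tau\rceil-1$, so that $k+l_0\in L_\tau$ whenever
$k\tau\in(0,d)$. For $t\in[0,T_0]$, inequality \eqref{Comp} applied to the datum
$e^{-t\A}y_\tau^{-l_0}$ gives
$$
	\sum_{k\tau\in(0,d)}\norm{\B y_\tau^k}_\U^2
	\le2\sum_{k\tau\in(0,T)}\norm{\B e^{-t\A}y_\tau^{k-l_0}}_\U^2
	+K\tau^2|L_\tau|\,\norm{y^0}_\X^2 .
$$
Average over $t\in(0,T_0)$. Since $e^{-t\A}=e^{(T_0-t)\A}e^{-T_0\A}$, each term of the
sum on the right has mean at most $C_a\norm{y^0}_\X^2/T_0$. There are at most $T/\tau$
such terms, and $\tau|L_\tau|\le d+1$. So $C=2C_aT/T_0+K(d+1)$ is suitable.
\end{proof}

\section{Further comments}\label{Sec-Further}

\subsection{Constants and fully discrete schemes}
The constants of Theorem~\ref{Thm-Main} depend on $(\A,\X,\B,\U)$ only through
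$p,C_p,C_0,T_0$. The theorem therefore applies uniformly to any family of space
semi-discretizations sharing these four numbers, as in \cite[Section~5.1]{EZ}.

Averaging over $L_\tau$ is responsible for the factor $(T-T_0/m)^{-1}$ in
\eqref{Obs-Disc}. The statement in \cite{EZ} also lets the constant depend on $T$,
but by tracking the constants in the proof given there one can keep it bounded as
$T$ decreases to $T_0/m$.

\subsection{The representation formula}
The formula of \cite[Theorem~1.1]{EZ} was not used above. For completeness, we recall
why it holds. Let $f$ be odd with inverse $g$, let $\chi$ be a test function on the
range of $f$ equal to $1$ on $[-f(\delta),f(\delta)]$, and let $H$ be the smooth
periodic extension of $\chi e^{-itg/\tau}$. The kernel of \cite{EZ} satisfies
$\tau\rho_\tau(t,k\tau)=\widehat H(-k)$, so that Fourier inversion gives
$$
	\tau\sum_{k\in\Z}\rho_\tau(t,k\tau)\,y_\tau^k
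	=\sum_j a_jH(-\theta_j)\Phi_j=\sum_j a_je^{i\mu_jt}\Phi_j=e^{t\A}y^0 .
$$

\section{Open problems}\label{Sec-Open}

Two questions raised in \cite[Section~6]{EZ} are not answered by our argument. For
dissipative schemes, such as the implicit Euler method, the numbers $\theta_j$ are
not real, and Lemma~\ref{Lem} does not apply to them. For variable time-steps, the
iterates are no longer powers of a single operator, and the Fourier series $W$ has no
obvious substitute.

\end{document}
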